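\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Degenerations of flag varieties via trees and polygons of lattices}
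\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the flatness of degenerations of a flag variety that are linked along a tree in an apartment of the Bruhat--Tits building. The group and the flag variety are arbitrary. For Grassmannians, the same criterion holds for simplices glued along edges into polygons. In the flat case these linked Grassmannians are smoothly equivalent to products of standard local models of Shimura varieties, so they are normal and Cohen--Macaulay with reduced special fiber. We also show that the generalized Bruhat order of He and Zhang can differ from the topological order, even on a flat linked Grassmannian.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A finite set $\Gamma$ of lattices in a vector space over a discretely valued field determines two degenerations of the Grassmannian. The \emph{Mustafin degeneration} \cite{Hab} is a flat closure, whose equations are hard to find. The \emph{linked Grassmannian} $LG_r(\Gamma)$ parametrizes compatible families of subbundles and appears in the theory of limit linear series \cite{Oss,HZ1}, but its flatness is not evident. The basic problem is to decide when the two agree, and to describe their singularities.

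For projective spaces this is well understood \cite{Fal,CHSW}. In higher rank, flatness and the Cohen--Macaulay property are known for simplices, where one obtains the standard local models of Shimura varieties \cite{Gor,He}, and for chains \cite{HO}. He and Zhang \cite{HZ1,HZ2} extended these results to \emph{locally weakly independent} configurations. These are trees of simplices in which two maximal simplices share at most one vertex. Their proof decomposes the relevant quiver representations into summands of dimension at most $(1,\dots,1)$. In \cite{HZ2} they propose to study more general configurations and groups of other types, and they leave open whether their generalized Bruhat order always describes the closures of strata.

This paper addresses these three questions. We do not classify quiver representations. Instead we compare the singularities of the linked scheme directly with those of simpler schemes.

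\medskip
Let $X=G/P$ be a flag variety, and let $\cA$ be the set of hyperspecial vertices of an apartment. Every $v\in\cA$ gives a smooth model $X_v$ of $X$, and every finite $B\subset\cA$ gives a Mustafin degeneration $M(B)\subset\prod_{v\in B}X_v$ (\S\ref{ss:models}).

\begin{defn}\label{def:assembly}
An \emph{assembly} is a sequence $\mathbf B=(B_1,\dots,B_m)$ of finite nonempty subsets of $\cA$, called \emph{blocks}, with the following property. Put $\Gamma_i=B_1\cup\dots\cup B_i$ and $\Gamma=\Gamma_m$. Then, for $i\ge2$, the set $S_i=B_i\cap\Gamma_{i-1}$ is nonempty and lies in an earlier block. The \emph{linked scheme} of $\mathbf B$ is the scheme-theoretic intersection
\[
L(\mathbf B)=\bigcap_{i=1}^m \mathrm{pr}_{B_i}^{-1}M(B_i)\subset\prod_{v\in\Gamma}X_v .
\]
Join two elements of $\Gamma$ if they lie in a common block. The assembly is \emph{taut} if every half-apartment meets $\Gamma$ in a set that is connected or empty.
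\end{defn}

Our first theorem holds in every type, and $P$ need not be minuscule.

\begin{thm}\label{thm:trees}
Suppose that every $S_i$ is a single vertex. The following are equivalent:
\begin{enumerate}
\item $L(\mathbf B)$ is flat;
\item $L(\mathbf B)$ is irreducible;
\item $\mathbf B$ is taut.
\end{enumerate}
If they hold, then $L(\mathbf B)=M(\Gamma)$, and each point of its special fiber is smoothly equivalent to a point of $M(B_1)\times\dots\times M(B_m)$. If moreover each block has two elements, then $L(\mathbf B)$ is normal and Cohen--Macaulay, with reduced special fiber.
\end{thm}

The two elements of a block may be in any relative position. For example, if $v_i-v_{i-1}$ is dominant for all $i$, then every root is monotone along $v_0,\dots,v_m$, so the blocks $\{v_{i-1},v_i\}$ form a taut assembly.

\medskip
The second theorem concerns gluing along edges. This is harder, because the fiber products are now taken over singular schemes. Let $X=\Gr(r,d)$. The vertices of a simplex of the building are cyclically ordered by the corresponding periodic lattice chain, and we call a pair of consecutive vertices a \emph{side}.

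\begin{defn}\label{def:polygonal}
An assembly is \emph{polygonal} if each block is a simplex with at least two vertices and, for each $i\ge2$, one of the following holds:
\begin{enumerate}
\item $S_i$ is a single vertex;
\item $S_i$ lies in exactly one earlier block $B_j$, it is a side of both $B_i$ and $B_j$, and both blocks have at least three vertices.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:polygons}
Let $X=\Gr(r,d)$ and let $\mathbf B$ be polygonal. Then conditions \textup{(1)--(3)} of Theorem~\ref{thm:trees} are equivalent. If they hold, each point of the special fiber of $L(\mathbf B)$ is smoothly equivalent to a point of a product of standard local models. In particular, $L(\mathbf B)=M(\Gamma)$ is then normal and Cohen--Macaulay, with reduced special fiber.
\end{thm}

\begin{cor}\label{cor:convex}
Let $\Gamma$ be a convex configuration in an apartment whose maximal simplices, suitably ordered, form a polygonal assembly. Then, for every $r$, the scheme $LG_r(\Gamma)$ is flat, integral, normal and Cohen--Macaulay, with reduced special fiber.
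\end{cor}

By \cite[\S4]{HZ2}, locally weakly independent configurations are of this form, with every $S_i$ a vertex. So the corollary contains the flatness theorem of \cite{HZ2}. It also applies to strips and fans of triangles (Example~\ref{ex:strips}), and it supplies the irreducibility hypothesis of the smoothing theorem in \cite[\S6]{HZ2} for all of these configurations. Already for two triangles with a common edge, the generalized Bruhat order differs from the topological order (Proposition~\ref{prop:order}).

We do not settle the flatness problem for all convex configurations. Our method does not treat three simplices on one edge, gluing along larger faces, or simplices that close up around a vertex. In particular, it does not apply to the configuration $\mathbb S_d\cdot\omega$ of \cite{HZ2} for $d\ge3$.

\medskip
Theorem~\ref{thm:trees} combines Kleiman's transversality argument \cite{Kle} with a theorem of Brion \cite{Bri}. For Theorem~\ref{thm:polygons} we use lattices over a polynomial ring, as in \cite{HN}, to attach to each edge a matrix factorization \cite{Eis} of the uniformizer. Up to smooth morphisms, gluing a simplex to the edge amounts to choosing a flag in this factorization. The two orientations of the edge give factorizations that differ stably by a shift, and a shift does not change the scheme of flags. Hence all the flags chosen in building a polygon combine into one flag. This last step is modeled on the cyclic $2$-Segal property of the Waldhausen construction, due to Dyckerhoff and Kapranov \cite{DK}. We prove the version that we need directly.

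\subsection*{Roadmap}
Section~\ref{sec:back} recalls the results that we use and proves that tautness is necessary. Section~\ref{sec:trees} treats gluing at a vertex, including a variant for configurations outside an apartment. Section~\ref{sec:mf} studies flags of matrix factorizations, and Section~\ref{sec:poly} applies them to linked Grassmannians. Section~\ref{sec:order} compares the two orders.

\subsection*{Notation and Conventions}
\begin{nt}
We fix a discrete valuation ring $R$ with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $\kappa$, in any characteristic. Schemes are of finite type over $R$, and unlabeled products are over $R$. Unless stated otherwise, a \emph{point} is a closed point of the special fiber.
\end{nt}

\begin{nt}
Points $y\in Y$ and $y'\in Y'$ are \emph{smoothly equivalent} if there are smooth $R$-morphisms $Y\leftarrow Z\to Y'$ and a point of $Z$ mapping to both. Taking fiber products shows that this relation is transitive.
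\end{nt}

\begin{nt}
A scheme with smooth generic fiber is \emph{good} if it is flat over $R$ and its special fiber is reduced and Cohen--Macaulay. These conditions can be checked at points, are invariant under smooth equivalence, and pass to products. A good scheme is Cohen--Macaulay. It is also normal by Serre's criterion, since $\pi$ generates the maximal ideal at each generic point of the special fiber.
\end{nt}

\section{Backgrounds}\label{sec:back}

\subsection{Mustafin degenerations}\label{ss:models}
Let $G$ be a split adjoint semisimple group over $R$, with maximal torus $T$, roots $\Phi$ and root homomorphisms $u_\alpha$. Let $X=G/P$, where $P\supset T$ is a parabolic subgroup containing no simple factor of $G$. Every flag variety of a split reductive group has this form.

Put $\cA=X_*(T)$. For $v\in\cA$, let $X_v$ be a copy of $X$, made into a model of $X_K$ by the map $p\mapsto v(\pi)p$. For finite $B\subset\cA$, let $M(B)$ be the scheme-theoretic closure of $X_K$ in $\prod_{v\in B}X_v$. The generic fiber of $L(\mathbf B)$ is $X_K$. Hence $L(\mathbf B)$ is flat if and only if it equals $M(\Gamma)$, and it is irreducible if and only if it equals $M(\Gamma)$ as a set.

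An \emph{affine root} is a function $a=\alpha+n$ on $\cA$, with $\alpha\in\Phi$ and $n\in\ZZ$. The \emph{half-apartments} are the sets $\{a<0\}$. If $a(v)\ge0$, the action of $u_\alpha(\pi^nc)$ on $X_K$ extends to an action of $\mathbb G_a$ on $X_v$, given by $u_\alpha(\pi^{a(v)}c)$. Scheme-theoretic closure commutes with flat base change, so this group acts on $M(B)$ whenever $a\ge0$ on $B$. Likewise $T$ acts on every $M(B)$.

\subsection{Linked Grassmannians}
For $G=\PGL_d$ we have $\cA=\ZZ^d/\ZZ\one$, where $\one=(1,\dots,1)$. A vector $v$ represents the lattice $L_v=\bigoplus_p\pi^{-v(p)}Re_p$. The affine roots are the functions $x\mapsto x(q)-x(p)+n$ with $p\ne q$. A \emph{simplex} is a set represented by a chain $v_0<\dots<v_{k-1}<v_0+\one$ in the coordinatewise order. A configuration is \emph{convex} if its preimage in $\ZZ^d$ is closed under coordinatewise minimum, that is, under intersection of lattices.

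The scheme $LG_r(\Gamma)$ parametrizes families of rank $r$ subbundles $E_v\subset L_v\otimes\cO$, for $[v]\in\Gamma$, that are compatible with homotheties and with all inclusions of lattices. When $\Gamma$ is a simplex, it is called a \emph{standard local model}.

We use the following two results. For the first over a general $R$, see also \cite[Theorem~1.1(3)]{HZ2}.

\begin{thm}[G\"ortz \cite{Gor}, Xuhua He \cite{He}]\label{thm:GH}
Standard local models are good. In particular, $LG_r(B)=M(B)$ for every simplex $B$.
\end{thm}

\begin{thm}[Brion {\cite[Theorem 1]{Bri}}]\label{thm:Brion}
Let $V$ be a subvariety of a flag variety over $\kappa$ whose class is a sum of distinct Schubert classes. Then $V$ has a flat degeneration, inside the flag variety, to a reduced Cohen--Macaulay union of Schubert varieties. This applies to the diagonal of $X_\kappa\times X_\kappa$.
\end{thm}

\subsection{Taut assemblies}

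\begin{lem}\label{lem:taut}
Let $\mathbf B$ be taut, let $i\ge2$, and let $a$ be an affine root with $a\ge0$ on $S_i$. Then $a\ge0$ on $B_i$ or $a\ge0$ on $\Gamma_{i-1}$.
\end{lem}

\begin{proof}
Every path from $B_m$ to $\Gamma_{m-1}$ meets $S_m$. This gives the case $i=m$. By induction, it remains to show that $(B_1,\dots,B_{m-1})$ is taut. Take a path in a half-apartment with both ends in $\Gamma_{m-1}$. Each maximal portion of it inside $B_m$ begins and ends in $S_m$. As $S_m$ lies in an earlier block, that portion can be replaced by at most one step in that block.
\end{proof}

\begin{prop}\label{prop:necessary}
For any assembly, if $L(\mathbf B)$ is irreducible, then $\mathbf B$ is taut.
\end{prop}

\begin{proof}
Suppose that $\Gamma\cap\{\alpha+n<0\}$ is disconnected. Let $v_*$ minimize $\alpha$ on $\Gamma$. Choose a connected component not containing $v_*$, and let $C$ be the set of vertices at which $\alpha$ attains its minimum on that component. If a block $B$ meets $C$, then $B\cap C$ is exactly the set of minimizers of $\alpha$ on $B$.

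In an irreducible root system, the highest root and the highest short root involve all simple roots. So some Weyl conjugate of $\alpha$ is not a root of $P$. There is therefore a Weyl translate
\[
U=\Spec R[z_\beta:\beta\in\Psi]\subset X
\]
of the big cell with $\alpha\in\Psi$, where $z_\beta(\tau p)=\beta(\tau)z_\beta(p)$ for $\tau\in T$. Write $z_{\beta,v}$ for these coordinates on $X_v$. On $X_K$ we have $z_{\beta,v}=\pi^{\beta(v)}z_\beta$. Hence, for every finite set $B$, the scheme $M(B)\cap U^B$ is the affine space defined by
\begin{equation}\label{eq:chart}
z_{\beta,v}=\pi^{\beta(v)-\beta(v')}z_{\beta,v'}\qquad(v,v'\in B,\ \beta(v)\ge\beta(v')).
\end{equation}
Consider the point with $z_{\alpha,v}=1$ for $v\in C$ and all other coordinates zero. It satisfies \eqref{eq:chart} for every block, so it lies in $L(\mathbf B)$. It violates \eqref{eq:chart} for $\beta=\alpha$, $v\in C$ and $v'=v_*$, so it does not lie in $M(\Gamma)$.
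\end{proof}

Thus (1)$\Rightarrow$(2)$\Rightarrow$(3) in both Theorem~\ref{thm:trees} and Theorem~\ref{thm:polygons}. From now on we write $Y_i=L(B_1,\dots,B_i)$.

\section{Trees in arbitrary type}\label{sec:trees}

\subsection{The two-vertex case}

\begin{lem}\label{lem:pair}
For any $u,v\in\cA$, the scheme $M(\{u,v\})$ is good.
\end{lem}

\begin{proof}
Its generic fiber is the graph of an element of $G(K)$. By flatness and specialization, its special fiber $W\subset X_\kappa\times X_\kappa$ has the Hilbert polynomial and the cycle class of the diagonal. So does the union $D$ of Schubert varieties given by Theorem~\ref{thm:Brion}.

Let a Borel subgroup of $G_\kappa\times G_\kappa$ that stabilizes $D$ act on the Hilbert scheme. The closure of the orbit of $W$ contains a fixed point $W'$. The cycle of $W'$ is a combination of Schubert varieties in the class of $D$. Schubert classes are linearly independent and $D$ is reduced, so $D\subset W'$. The Hilbert polynomials agree, so $D=W'$. Reduced Cohen--Macaulay subschemes form an open invariant subset of the Hilbert scheme, which therefore contains $W$.
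\end{proof}

\subsection{Gluing at a vertex}
Given $R$-morphisms $p'\colon Y'\to X$ and $p''\colon Y''\to X$, set
\begin{equation}\label{eq:Z}
Z=\{(g,y',y'')\in G\times Y'\times Y'' : g\,p'(y')=p''(y'')\}.
\end{equation}
The projection $Z\to Y'\times Y''$ is smooth, being a base change of the morphism $G\times X\to X\times X$, $(g,p)\mapsto(p,gp)$.

\begin{prop}\label{prop:vertex}
Let $\mathbf B$ be taut and suppose that $S_i=\{v\}$. Then every point of $Y_i$ is smoothly equivalent to its image in $Y_{i-1}\times M(B_i)$.
\end{prop}

\begin{proof}
Take $Y'=Y_{i-1}$ and $Y''=M(B_i)$, with their projections to $X_v=X$. Then $Y_i=Y'\times_XY''$. By Lemma~\ref{lem:taut}, there is a partition $\Phi=\Phi'\sqcup\Phi''$ such that the affine root $\alpha-\alpha(v)$ is nonnegative on $\Gamma_{i-1}$ for $\alpha\in\Phi'$, and on $B_i$ for $\alpha\in\Phi''$.

Multiply the corresponding root groups in a fixed order. We get families of automorphisms of $Y'$ and $Y''$, parametrized respectively by
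\[
H'=T\times\mathbb A^{\Phi'}\qquad\text{and}\qquad H''=\mathbb A^{\Phi''}.
\]
On $X_v$, elements $h'\in H'$ and $h''\in H''$ act through elements $\bar h',\bar h''$ of $G$. The morphism
\[
H=H'\times H''\longrightarrow G,\qquad(h',h'')\longmapsto\bar h''\bar h'^{-1},
\]
is \'etale along the identity section, by the root decomposition of the Lie algebra. The map $(h',h'',y',y'')\mapsto(h',h'',h'y',h''y'')$ identifies $H\times Y_i$ with $H\times_GZ$. Thus the composite $H\times Y_i\to Z\to Y'\times Y''$ is smooth along $\{1\}\times Y_i$, where it restricts to the inclusion. The projection $H\times Y_i\to Y_i$ is smooth as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Suppose that $\mathbf B$ is taut. By Proposition~\ref{prop:vertex} and induction, each point of $L(\mathbf B)$ is smoothly equivalent to a point of $\prod_iM(B_i)$. This product is flat, so $L(\mathbf B)$ is flat. If all the $M(B_i)$ are good, then so is $L(\mathbf B)$. Lemma~\ref{lem:pair} now gives the last assertion.
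\end{proof}

Tautness restricts the branching of a tree inside an apartment. For branches in general position there is no such restriction.

\begin{prop}\label{prop:generic}
Let $Y'$ and $Y''$ be good, and suppose that $p'$ and $p''$ are isomorphisms over $K$. For $g\in G(R)$, let $Z_g$ be the fiber of \eqref{eq:Z} over $g$. If the reduction of $g$ is general in $G_\kappa$, then $Z_g$ is flat and Cohen--Macaulay. If also $\operatorname{char}\kappa=0$, then $Z_g$ is good.
\end{prop}

\begin{proof}
The scheme $Z$ is good. The morphism $Z_\kappa\to G_\kappa$ is flat over a dense open set $\Omega$. By the fibral criterion, $Z\to G$ is flat at all points over $\Omega$. Its fibers there are Cohen--Macaulay, since $Z_\kappa$ is. In characteristic zero the generic fiber of $Z_\kappa\to G_\kappa$ is geometrically reduced, so these fibers are reduced after shrinking $\Omega$. Now pull back along $g$.
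\end{proof}

If $Y'$ and $Y''$ are Mustafin degenerations, then a flat $Z_g$ is the Mustafin degeneration of the union of the two configurations, one of them moved by $g$. In residue characteristic zero, Lemma~\ref{lem:pair} and Proposition~\ref{prop:generic} therefore produce good Mustafin degenerations for trees of any shape, with any prescribed relative positions along the edges.

\section{Flags of matrix factorizations}\label{sec:mf}

\subsection{First properties}
A \emph{factorization} on a scheme $Y$ is a pair $N=(N^0,N^1)$ of vector bundles of equal rank, with maps $\varphi\colon N^0\to N^1$ and $\psi\colon N^1\to N^0$ such that $\varphi\psi=\pi$ and $\psi\varphi=\pi$. Morphisms are pairs of linear maps commuting with $\varphi$ and $\psi$. The \emph{shift} $N[1]$ exchanges the two bundles and the two maps.

Let $C^+$ and $C^-$ be the factorizations on $(\cO,\cO)$ with $(\varphi,\psi)=(1,\pi)$ and $(\pi,1)$ respectively. A direct sum of copies of these is called \emph{trivial}. We have
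\[
\Hom(C^+,N)=N^0,\qquad \Hom(N,C^+)=(N^1)^\vee,
\]
and similarly for $C^-$. So for trivial $C$, the functors $\Hom(C,-)$ and $\Hom(-,C)$ are exact, take values in vector bundles, and commute with base change.

We call $N$ and $N'$ \emph{similar} near a point if, on a neighborhood of it, $N\oplus C$ is isomorphic to $N'\oplus C'$ or to $N'[1]\oplus C'$ for some trivial $C$ and $C'$.

\begin{lem}\label{lem:shift}
If $0\to N\to C\to N'\to0$ is exact and $C$ is trivial, then $N$ and $N'$ are similar near every point.
\end{lem}

\begin{proof}
The factorization $I=(N^1\otimes C^+)\oplus(N^0\otimes C^-)$ is locally trivial. Embed $N$ in $I$ by $n\mapsto(\varphi n,n)$ in degree $0$ and by $n\mapsto(n,\psi n)$ in degree $1$. The maps $(x,y)\mapsto x-\varphi y$ and $(x,y)\mapsto\psi x-y$ identify the quotient with $N[1]$. The pushout of $C\leftarrow N\to I$ is an extension of $N'$ by $I$, and also of $N[1]$ by $C$. Both extensions split locally.
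\end{proof}

A \emph{subfactorization} is a pair of subbundles of equal rank preserved by $\varphi$ and $\psi$. Let $\Fl_k(N)$ be the projective $Y$-scheme of flags
\[
0=F_0\subset F_1\subset\dots\subset F_k=N
\]
of subfactorizations of arbitrary ranks. It carries the factorizations $\gr_i=F_i/F_{i-1}$. Note that $\Fl_k(N[1])=\Fl_k(N)$, with shifted graded pieces.

\begin{lem}\label{lem:stabilize}
Let $C$ be trivial, let $1\le j\le k$, and let $V$ be the vector bundle $\Hom(C,N)\oplus\Hom(N,C)$. There is a smooth $Y$-morphism
\[
V\times_Y\Fl_k(N)\longrightarrow\Fl_k(N\oplus C)
\]
under which $\gr_j$ pulls back to $\gr_j\oplus C$, and $\gr_i$ pulls back to $\gr_i$ for $i\ne j$.
\end{lem}

\begin{proof}
For a flag $F$ in $N$, let $s(F)$ be the flag obtained by adding $C$ to $F_i$ for all $i\ge j$. For $(f,g)\in V$, define automorphisms of $N\oplus C$ by $e_f(n,c)=(n+fc,c)$ and $e'_g(n,c)=(n,c+gn)$. Our morphism is
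\[
(f,g,F)\longmapsto e_fe'_g\,s(F).
\]
It has the stated effect on graded pieces. To prove that it is smooth, we reconstruct $(f,g,F)$ from the image flag $F'$.

Restrict to the open set where $F'_j\to C$ is surjective. The sections of this surjection form an affine bundle, because $\Hom(C,-)$ is exact. A section is the same as a map $f$ whose graph lies in $F'_j$. Given $f$, the flag $F''=e_f^{-1}F'$ satisfies $C\subset F''_j$, so $F''_i=F_i\oplus C$ for $i\ge j$.

Restrict further to the open set where $F''_{j-1}\to N$ is injective on fibers. For $i<j$, let $F_i$ be the image of $F''_i$ in $N$. Then $F''_{j-1}$ is the graph of a morphism $F_{j-1}\to C$. Its extensions $g\colon N\to C$ form an affine bundle, because $\Hom(-,C)$ is exact. These are exactly the $g$ with $F''=e'_gs(F)$. So the morphism is a composite of open immersions and affine bundles.
\end{proof}

\subsection{Refinement}
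A \emph{marked point} is a point $y\in Y$ together with a finite family $(N_\sigma)_{\sigma\in\Sigma}$ of factorizations on $Y$. Two marked points with the same index set are \emph{equivalent} if there is a smooth equivalence between them on which the pullbacks of corresponding factorizations are similar near the chosen point. This relation is transitive.

A marked point is \emph{standard} if
\[
Y=\Fl_{k_1}(C_1)\times\dots\times\Fl_{k_s}(C_s)
\]
for trivial factorizations $C_1,\dots,C_s$ on $\Spec R$, and the $N_\sigma$ are some of the $k_1+\dots+k_s$ graded pieces, each used at most once. We allow $s=0$.

\begin{prop}\label{prop:refine}
Suppose that $(Y,y,(N_\sigma)_{\sigma\in\Sigma})$ is equivalent to a standard marked point. Let $\tau\in\Sigma$, and let $y'\in\Fl_k(N_\tau)$ lie over $y$. Mark $y'$ with the $N_\sigma$ for $\sigma\ne\tau$ and with $\gr_1,\dots,\gr_k$. Then $y'$ is equivalent to a standard marked point.
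\end{prop}

\begin{proof}
After a smooth base change, we may assume that $Y$ maps smoothly to a standard $W$, and that the markings of $Y$ are similar to the pullbacks of those of $W$. Let $Q$ be the marking of $W$ indexed by $\tau$. It is the $j$-th graded piece on some factor $\Fl_n(C_0)$. Shifting $N_\tau$ if necessary and shrinking $Y$, we may assume that $N_\tau\oplus C\cong Q_Y\oplus C'$, with $C$ and $C'$ trivial. Lemma~\ref{lem:stabilize} gives smooth morphisms
\[
\Fl_k(N_\tau)\longleftarrow V\times_Y\Fl_k(N_\tau)\longrightarrow\Fl_k(N_\tau\oplus C)\longrightarrow\Fl_k(Q\oplus C').
\]
The last scheme is taken over $W$, and the last arrow is a base change of $Y\to W$.

Let $W'$ be obtained from $W$ by replacing the factor $\Fl_n(C_0)$ with $\Fl_n(C_0\oplus C')$, and let $Q'$ be the $j$-th graded piece on the new factor. Lemma~\ref{lem:stabilize} gives a vector bundle $V'\to W$ and a smooth morphism $V'\to W'$. Under it, $Q'$ pulls back to $Q\oplus C'$ and all other graded pieces are preserved. Hence we have smooth morphisms
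\[
\Fl_k(Q\oplus C')\longleftarrow V'\times_W\Fl_k(Q\oplus C')\longrightarrow\Fl_k(Q').
\]
In both displays the leftward arrow is surjective, and all arrows preserve the markings up to similarity. So $y'$ is equivalent to a marked point of $\Fl_k(Q')$.

Finally, a flag in a graded piece of a flag is a refinement of that flag. Thus $\Fl_k(Q')$ is obtained from $W'$ by replacing $\Fl_n(C_0\oplus C')$ with $\Fl_{n+k-1}(C_0\oplus C')$. It is standard.
\end{proof}

\section{Polygonal configurations}\label{sec:poly}

In this section $X=\Gr(r,d)$, and $\mathbf B$ is a taut polygonal assembly. By Theorem~\ref{thm:GH}, the scheme $Y_i$ parametrizes families $(E_v)_{v\in\Gamma_i}$ that are linked within each of $B_1,\dots,B_i$. To treat the first block like the others, choose a vertex $o\in B_1$ and put $\Gamma_0=S_1=\{o\}$ and $Y_0=X_o$. Lemma~\ref{lem:taut} then holds trivially for $i=1$.

\subsection{The factorization of an edge}
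Let $t$ be an indeterminate. Over any $R$-scheme, put
\[
\cL_v=\bigoplus_p t^{-v(p)}\cO[t]\,e_p\subset\cO[t,t^{-1}]^d .
\]
Identify $\cL_v/(t-\pi)\cL_v$ with $L_v\otimes\cO$ by $t^{-v(p)}e_p\mapsto\pi^{-v(p)}e_p$. A rank $r$ subbundle $E_v$ then corresponds to its preimage $\Lambda_v$, a module with
\[
(t-\pi)\cL_v\subset\Lambda_v\subset\cL_v
\]
such that $\cL_v/\Lambda_v$ is locally free of rank $d-r$ over $\cO$. We have $\Lambda_{v+\one}=t^{-1}\Lambda_v$. For $u\le v$, the bundle $E_u$ maps into $E_v$ if and only if $\Lambda_u\subset\Lambda_v$.

Suppose that $u\le v\le u+\one$ and $\Lambda_u\subset\Lambda_v\subset t^{-1}\Lambda_u$. Define
\[
N_{u,v}=(\Lambda_v/\Lambda_u,\ \cL_v/\cL_u),
\]
with $\varphi$ induced by the inclusion and $\psi$ induced by multiplication by $\pi-t$. The module $\Lambda_v/\Lambda_u$ is the kernel of the surjection $\cL_v/\Lambda_u\to\cL_v/\Lambda_v$ of vector bundles. So it is a vector bundle of the same rank as $\cL_v/\cL_u$, and its formation commutes with base change. Both terms are killed by $t$. Hence $N_{u,v}$ is a factorization.

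Locally, $\cL_u$ has a basis $b_1,\dots,b_d$ such that $\Lambda_u$ has the basis
\[
b_1,\dots,b_r,\ (\pi-t)b_{r+1},\dots,(\pi-t)b_d .
\]
Therefore, locally,
\begin{equation}\label{eq:trivial}
N_{u,u+\one}\cong(C^+)^{\oplus r}\oplus(C^-)^{\oplus(d-r)}.
\end{equation}
Apply Lemma~\ref{lem:shift} to the exact sequence
\[
0\to N_{u,v}\to N_{u,u+\one}\to N_{v,u+\one}\to0 .
\]
It shows that $N_{u,v}$ and $N_{v,u+\one}$ are similar. So a side $\sigma=\{[u],[v]\}$ of a block determines a factorization $N_\sigma$ up to similarity, \emph{independently of its orientation}.

\subsection{Attaching a simplex}
Since $S_i$ is a vertex or a side of $B_i$, we can represent $B_i$ by a chain
\[
u=v_0<v_1<\dots<v_k=v\le u+\one,\qquad S_i=\{[u],[v]\}.
\]
Here $v=u+\one$ if $S_i$ is a vertex. The factorization $N=N_{u,v}$ is defined on $Y_{i-1}$.

\begin{prop}\label{prop:attach}
Every point of $Y_i$ is smoothly equivalent to a point of $\Fl_k(N)$. The equivalence identifies $N_{v_{j-1},v_j}$ with $\gr_j$, and preserves the factorizations of the sides of $B_1,\dots,B_{i-1}$.
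\end{prop}

\begin{proof}
A pair of subbundles of $N^0$ and $N^1$ of equal rank corresponds to modules $\Lambda_u\subset\Lambda'\subset\Lambda_v$ and $\cL_u\subset\cL'\subset\cL_v$. It is a subfactorization if and only if $(t-\pi)\cL'\subset\Lambda'\subset\cL'$. In that case $\cL'/\Lambda'$ is locally free of rank $d-r$, being the kernel of $\cL_v/\Lambda'\to\cL_v/\cL'$.

Let $\mathcal F$ be the variety of flags in the constant bundle $\cL_v/\cL_u$ that have the type of the coordinate flag $(\cL_{v_j}/\cL_u)_j$. Let $Z\subset\Fl_k(N)$ be the open and closed subscheme of flags with these ranks. By the previous paragraph, $Y_i$ is the fiber of $Z\to\mathcal F$ over the coordinate flag.

Put $J=\{p:v(p)=u(p)+1\}$. For $p\in J$, let $\ell(p)$ be the least $j$ with $v_j(p)=v(p)$. For $p,q\in J$ with $\ell(p)<\ell(q)$, consider the elementary automorphisms
\begin{equation}\label{eq:elementary}
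e_p\longmapsto e_p+c\,t^{v(p)-v(q)}e_q\qquad(c\in\mathbb A^1).
\end{equation}
They preserve $\cL_x$ whenever the affine root
\[
a(x)=x(q)-x(p)+v(p)-v(q)
\]
is nonnegative at $x$. We have $a(u)=a(v)=0$ and $a(v_{\ell(p)})=-1$. By Lemma~\ref{lem:taut}, $a\ge0$ on $\Gamma_{i-1}$. Hence \eqref{eq:elementary} acts on $Y_{i-1}$, compatibly with all the factorizations, and therefore on $Z$.

The product of the automorphisms \eqref{eq:elementary}, in a fixed order, is parametrized by an affine space $H$. The orbit map $H\to\mathcal F$ of the coordinate flag is \'etale along the zero section, since the pairs $(p,q)$ index the standard basis of the tangent space. The action identifies $H\times Y_i$ with $H\times_{\mathcal F}Z$. So $H\times Y_i\to Z$ is \'etale along $\{0\}\times Y_i$. Together with the projection to $Y_i$, this gives the smooth equivalence. The universal automorphism induces the asserted isomorphisms of factorizations.
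\end{proof}

\begin{cor}\label{cor:standard}
If $C$ is a trivial factorization on $\Spec R$, then every point of $\Fl_k(C)$ is smoothly equivalent to a point of a standard local model.
\end{cor}

\begin{proof}
Write $C=(C^+)^{\oplus r'}\oplus(C^-)^{\oplus(d'-r')}$. Fix the ranks of the flag and omit repeated terms. If $r'\in\{0,d'\}$ or $k=1$, the scheme is smooth and there is nothing to prove. Otherwise consider $N=N_{0,\one}$ on $\Gr(r',d')$. By \eqref{eq:trivial}, the scheme $\Fl_k(N)$ is locally the product of $\Fl_k(C)$ with an open subset of $\Gr(r',d')$. Using $\GL_{d'}(R)$, we can move any point of $\Fl_k(N)$ so that its flag in $N^1$ is a coordinate flag. The proof of Proposition~\ref{prop:attach}, for an assembly with one block, shows that such a point is smoothly equivalent to a point of a standard local model.
\end{proof}

\subsection{Global geometry}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
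By Proposition~\ref{prop:necessary}, it remains to treat taut $\mathbf B$. Call a side \emph{free at stage $i$} if it is a side of a block $B_j$ with $j\le i$ and $|B_j|\ge3$, and lies in no other block among $B_1,\dots,B_i$. We claim that every point of $Y_i$, marked with the $N_\sigma$ for the sides $\sigma$ that are free at stage $i$, is equivalent to a standard marked point.

The scheme $Y_0$ is smooth and has no markings, so the claim holds for $i=0$. Assume it for $i-1$. By Proposition~\ref{prop:attach} we may replace $Y_i$ by $\Fl_k(N)$. The new free sides are then marked by distinct graded pieces. The old free sides remain free, except for $S_i$ itself.

If $S_i$ is a vertex, then $N$ is locally trivial by \eqref{eq:trivial}. So $\Fl_k(N)$ is locally $Y_{i-1}\times\Fl_k(C)$, and the claim follows. If $S_i$ is a side, then it is free at stage $i-1$ by Definition~\ref{def:polygonal}. The factorization $N$ is similar to $N_{S_i}$, so we may use it as the marking. The claim now follows from Proposition~\ref{prop:refine}.

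By the claim for $i=m$ and Corollary~\ref{cor:standard}, each point of $L(\mathbf B)$ is smoothly equivalent to a point of a product of standard local models. Theorem~\ref{thm:GH} shows that $L(\mathbf B)$ is good.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Let $x,y\in\ZZ^d$ represent elements of $\Gamma$. The vectors $\min(x+j\one,y)$, for $j\in\ZZ$, give a path in $\Gamma$ from $[x]$ to $[y]$ in which consecutive classes are equal or adjacent. If $x\le y$, the inclusion $L_x\subset L_y$ factors along this path. So the linking conditions between adjacent classes imply all the others, and $LG_r(\Gamma)=L(\mathbf B)$. Half-apartments are closed under minimum, so the path stays in any half-apartment containing $[x]$ and $[y]$. Hence $\mathbf B$ is taut, and Theorem~\ref{thm:polygons} applies.
\end{proof}

\begin{ex}\label{ex:strips}
Partition $\{1,\dots,d\}$ into three nonempty sets, with indicator vectors $\epsilon_1,\epsilon_2,\epsilon_3$. The configuration
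\[
\{i\epsilon_1+j\epsilon_2:0\le i\le n,\ j\in\{0,1\}\}\qquad(n\ge1)
\]
is a strip of $2n$ triangles. The configuration
\[
\{0,\ \epsilon_2,\ \epsilon_1+\epsilon_2,\ \epsilon_1,\ \epsilon_1+\epsilon_3,\ \epsilon_3\}
\]
is a fan of four triangles. Both are convex and polygonal, so their linked Grassmannians are good for every $r$. Neither is locally weakly independent, since each has two maximal simplices with a common edge.
\end{ex}

\section{The generalized Bruhat order}\label{sec:order}

Let $\Gamma$ be convex and contained in an apartment. For $u,v\in\Gamma$, let $f_{u,v}\colon L_u/\pi L_u\to L_v/\pi L_v$ be induced by the least power of $\pi$ that carries $L_u$ into $L_v$. The \emph{rank vector} of a point $(E_v)$ of $LG_r(\Gamma)$ is $(\dim f_{u,v}(E_u))_{u,v}$. By \cite[\S\S3--4]{HZ2}, the Bruhat strata of the special fiber are the loci of constant rank vector, and the generalized Bruhat order is the coordinatewise order on rank vectors. For locally weakly independent $\Gamma$, and for $r=1$, it is shown there that this order agrees with the topological order, given by containment in closures. It does not do so in general.

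\begin{prop}\label{prop:order}
There is a convex configuration $\Gamma$ of four lattice classes in $K^4$ such that $LG_2(\Gamma)$ is good, and such that the generalized Bruhat order differs from the topological order.
\end{prop}

\begin{proof}
Take $u=(0,0,0,0)$, $x=(1,0,0,0)$, $x'=(0,1,0,0)$ and $v=(1,1,0,0)$. This is the strip of Example~\ref{ex:strips} with $n=1$, so $LG_2(\Gamma)$ is good. In the standard bases,
\[
f_{u,x}=f_{x',v}=\diag(0,1,1,1),\quad f_{u,x'}=f_{x,v}=\diag(1,0,1,1),\quad f_{v,u}=\diag(1,1,0,0).
\]
All other maps between distinct vertices are composites of these. Consider the two points
\[
\begin{array}{c|cccc}
 &E_u&E_x&E_{x'}&E_v\\ \hline
p&\langle e_1,e_2\rangle&\langle e_2,e_3\rangle&\langle e_1,e_4\rangle&\langle e_3,e_4\rangle\\
q&\langle e_1+e_2,e_3\rangle&\langle e_2,e_3\rangle&\langle e_1,e_3\rangle&\langle e_1+e_2,e_3\rangle
\end{array}
\]
At $p$, the maps $f_{u,x}$, $f_{u,x'}$, $f_{x,v}$ and $f_{x',v}$ have rank one, and all other maps between distinct vertices have rank zero. At $q$, these four maps have rank at least one. So the stratum of $p$ precedes that of $q$ in the generalized Bruhat order.

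On the stratum of $q$, each of $f_{u,v}$, $f_{x,v}$ and $f_{x',v}$ has rank one. The images of $E_x$ and $E_{x'}$ in $E_v$ therefore both equal the image of $E_u$. Hence $E_x\oplus E_{x'}\to E_v$ has rank at most one on the closure of this stratum. At $p$ it has rank two.
\end{proof}

\end{document}
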